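\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\gt}{\mathfrak t}\newcommand{\gl}{\mathfrak l}\newcommand{\gh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\hS}{\widehat S}\newcommand{\hT}{\widehat T}\newcommand{\hC}{\widehat C}

\title{Symplectic torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
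\maketitle

\begin{abstract}
We classify the symplectic torus actions on compact connected symplectic manifolds whose reduced spaces are all two-dimensional, that is, the tall actions of complexity one. The action need not be Hamiltonian, its orbits need not be isotropic, and the symplectic class need not be rational. The invariants are a manifold foliated by surfaces, a labelled transversal to the foliation, and one cohomology class. We also determine which values of the invariants occur.

The main step uses the normal form for elliptic singularities of integrable systems. Near its exceptional orbits the action has compatible local extensions to actions with coisotropic principal orbits, and these are unique up to deformation. This gives the orbit space a smooth structure, over which the classification becomes a problem in sheaf cohomology.
\end{abstract}

\section{Introduction}

Let a torus $T$ act effectively and symplectically on a compact connected symplectic manifold $(M,\sigma)$. The pull-back of $\sigma$ to the orbits is a constant two-form $\sigma^{\gt}$ on the Lie algebra $\gt$. If $\gl$ is its kernel, then
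\[
\dim M=\dim T+\dim\gl+2k
\]
for an integer $k\ge0$, the \emph{complexity}. For isotropic orbits, $k=\frac12\dim M-\dim T$. In this paper we classify the actions with $k=1$ which are \emph{tall}, meaning that no reduced space degenerates to a point. The main results are Theorems \ref{thm:inv} and \ref{thm:ex}.

Complexity zero means that the principal orbits are coisotropic. These actions were classified by Duistermaat and Pelayo \cite{DP}, following Delzant \cite{De} and Benoist \cite{Be}. Complexity two includes the product of a two-torus with an arbitrary compact symplectic four-manifold. Thus complexity one is the last case in which an explicit classification can be expected.

Three parts of this case have been classified. Karshon and Tolman \cite{KT1,KT2,KT3} treated the tall Hamiltonian actions, after Karshon \cite{Ka} in dimension four. Pelayo \cite{Pe} treated the actions with symplectic orbits, where $\gl=0$. Henigman \cite{He} treated non-Hamiltonian circle actions on four-manifolds with a discrete group of periods. Henigman and Karshon \cite{HK} recently proved a splitting lemma for non-Hamiltonian actions of $(n-1)$-tori on $2n$-manifolds with isotropic orbits, and proposed it as a step towards a classification in the spirit of Karshon and Tolman. We obtain that classification. We make no assumption on $\sigma^{\gt}$ or on the periods, and the proof does not use the three earlier classifications.

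The result is as follows. The orbit space $Z=M/T$ can be made into a smooth manifold with corners. It carries a closed $\gl^*$-valued one-form $\theta$ whose leaves are the reduced surfaces. The exceptional orbits lie on a transversal to the leaves, and their isotropy is recorded by convex piecewise linear functions on it. Let $\cA$ be the locally constant sheaf of affine functions on $Z$ with integral slope, and suppose for simplicity that the orbits are isotropic. Then the data just described determine a class $o(Z)\in H^3(Z;\cA)$, and they can occur only if it vanishes. In that case the remaining invariant is a point of an affine space under $H^2(Z;\cA)$. The points which occur are exactly those that give positive area to the leaves.

If the periods of $\theta$ are discrete, for instance if $[\sigma]$ is rational, then $Z$ is a surface bundle over the product of a polytope and a torus. In dimension four the condition $o(Z)=0$ is then the integrality condition of \cite{He}. From dimension six on it also restricts the way in which exceptional orbits wind in the reduced surfaces; see Example \ref{ex:new}.

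The difficulty in complexity one is that $M/T$ is singular along the exceptional orbits. We use the fact that every invariant function forms an integrable system together with the local momentum map. Ellipticity of this system along the exceptional orbits can be ensured by a convex condition on the function. Eliasson's theorem then produces the local models of \cite{DP} for a torus with one more dimension, and convexity gives uniqueness.

Two things are not done here. We do not treat actions which fail to be tall; tallness is automatic, for instance, when all stabilizers are finite. And when the periods are not discrete, the foliated manifold $(Z,\theta)$ enters the classification as it stands and is not reduced to homotopical data.

The paper is organized as follows. Section \ref{sec:local} contains the local models. Section \ref{sec:painted} defines the spaces $Z$, and Section \ref{sec:over} classifies the $T$-manifolds with a closed two-form over a given $Z$. Section \ref{sec:pos} decides when the two-form can be made symplectic. Section \ref{sec:orbit} constructs $Z$ from $M$, and Section \ref{sec:class} completes the classification. Section \ref{sec:appl} discusses discrete periods and examples. The appendix, Section \ref{sec:app}, states the elliptic normal form.

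Several ideas come from earlier work. The word \emph{painting}, and the combination of Moser's method with the theorem of Haefliger and Salem \cite{HS}, are from Karshon and Tolman. Combining the Chern class and the symplectic class into a single class is modelled on the theory of Lagrangian fibrations of Duistermaat \cite{Du} and Zung \cite{Zu}. The positivity argument adapts Thurston \cite{Th} and Sullivan \cite{Su}.

\section{Tall actions and their local models}\label{sec:local}

In this section we describe a neighborhood of an orbit in terms of a convex piecewise linear function.

Let $T_\Z\subset\gt$ be the kernel of the exponential map, and let $X_M$ be the vector field of $X\in\gt$. A form is \emph{basic} if it is invariant and its contraction with every $X_M$ is zero. By \cite[Lemmas 2.1 and 3.1]{DP}, the function $\sigma(X_M,Y_M)=\sigma^{\gt}(X,Y)$ is constant, and
\[
\theta(X)=-i_{X_M}\sigma,\qquad X\in\gl,
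\]
defines a closed basic $\gl^*$-valued one-form. We write $\Phi$ for a local primitive of $\theta$. We fix a complement $\gt'$ of $\gl$ in $\gt$ and write $X=X_\gl+X'$. For a $\gt$-valued one-form $\alpha$, the symbol $\sigma^{\gt}(\alpha)$ denotes the two-form $(u,v)\mapsto\sigma^{\gt}(\alpha(u),\alpha(v))$.

\begin{definition}
An action of complexity one is \emph{tall} if no orbit is isolated in the level set of $\Phi$ which contains it.
\end{definition}

From now on the action is tall of complexity one. Let $x\in M$ have stabilizer $H$, of dimension $h$ and with Lie algebra $\gh\subset\gl$. Put $V=\ker\theta_x/T_x(T\cdot x)$. By the symplectic tube theorem \cite[Theorem 11.1]{DP}, a neighborhood of $T\cdot x$ is isomorphic to a neighborhood of the zero section in
\begin{equation}\label{eq:tube}
T\times_H\big((\gl/\gh)^*\times V\big),\qquad
\sigma=\sigma^{\gt}(dt)+\langle d\Phi\wedge dt_\gl\rangle+\sigma^V,\qquad \Phi=\lambda+\Phi_V .
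\end{equation}
Here $\lambda\in(\gl/\gh)^*$, $\Phi_V$ is the quadratic momentum map of $V$, and a complement of $\gh$ in $\gl$ has been chosen.

The group $H$ acts faithfully on $V$, and $\dim V=2h+2$. We may therefore take $V=\C^{h+1}$, with $H$ the kernel of a nontrivial character $\prod s_i^{\xi_i}$ of the diagonal torus. We have $\Phi_V(z)=0$ exactly when $(|z_i|^2)_i$ is a multiple of $\xi$. Tallness thus means that we can take all $\xi_i\ge0$. The orbit is called \emph{exceptional} if $H$ fixes no nonzero vector of $V$, or equivalently if $\sum\xi_i\ge2$.

\begin{definition}\label{def:label}
An \emph{affine function} on an open subset of $\gl^*$ is a pair $(X,a)$, where $X\in\gt$ and $a$ is a function with differential $X_\gl$. We call $X$ the \emph{slope} and denote the pair by $a$. The affine functions with slope in $T_\Z$ form a sheaf $\cA$.

A \emph{corner} is a set $D=\{b\in\gl^*\mid\langle b,\nu_j\rangle\ge c_j\text{ for all }j\}$, where the $\nu_j\in\gl$ are part of a $\Z$-basis of $T_\Z$. Let $b_0\in D$, and discard the facets which do not contain $b_0$. A \emph{label} at $b_0$ is a nonempty finite set $\varphi$ of affine functions $a_i$ such that:
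\begin{itemize}
\item[i)] the values $a_i(b_0)$ are equal, and the slopes are congruent modulo $\gl$;
\item[ii)] the slopes have the form $-X_i/\xi_i$ with $\xi_i>0$, where the $(X_i,\xi_i)$ and the $(\nu_j,0)$ together are part of a $\Z$-basis of $T_\Z\times\Z$.
\end{itemize}
We also write $\varphi$ for the function $\max a_i$. The $a_i$ which attain the maximum at a nearby point form the \emph{induced label} there. Two labels are \emph{equivalent} if they differ by adding the same element of $\cA$ to all $a_i$. A label is \emph{trivial} if it is equivalent to $\{0\}$.
\end{definition}

Given a label, put
\[
C=\{(b,r)\mid b\in D,\ r\ge\varphi(b)\},\qquad \ell_i=\xi_i(r-a_i).
\]
Let $y\in\gt'$ be the common $\gt'$-component of the slopes, and let $\hT=T\times\R/\Z$, with coordinates $(t,\vartheta)$. Let $Y_\varphi$ be obtained from $\hT\times C$ by collapsing, over each point of $C$, the subtorus generated by the normals $(X_i,\xi_i)$ and $(\nu_j,0)$ of the facets through that point. This is the local model of \cite[Lemma 2.10]{DP} for $\hT$. It is the product of a torus, a real vector space and a complex vector space, and the functions $\ell_i$ and $\langle b,\nu_j\rangle-c_j$ are $\pi$ times the squared moduli of the complex coordinates. Its symplectic form is
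\begin{equation}\label{eq:model}
\sigma^{\gt}(dt+y\,d\vartheta)+\langle db\wedge dt_\gl\rangle+dr\wedge d\vartheta .
\end{equation}
The part of $Y_\varphi$ over an open subset of $C$ depends only on the facets which meet that subset. We regard $Y_\varphi$ as a $T$-manifold, with $\Phi=b$. The following facts are read off from the description.
\begin{itemize}
\item[(M1)] The function $e^{2\pi i\vartheta}\prod\ell_i^{\xi_i/2}$ is smooth and $T$-invariant. Together with $b$ it identifies $Y_\varphi/T$ with $D\times\C$. The exceptional orbits are those with $r=\varphi(b)$ at which the induced label is nontrivial.
\item[(M2)] If $a\in\cA$ has slope $X$, then $(t,\vartheta,b,r)\mapsto(t\exp(-\vartheta X),\vartheta,b,r+a)$ is a $T$-equivariant symplectomorphism $Y_\varphi\to Y_{\varphi+a}$.
\item[(M3)] For a smooth function $g(b)$, the time-one Hamiltonian flow of $r\,g(b)$ preserves $b$ and $r$, and adds $g(b)$ to $\vartheta$.
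\item[(M4)] $Y_0=Y_D\times\C$, where $Y_D$ is obtained from $T\times D$ by collapsing, and the coordinate on $\C$ is $z=\sqrt{r/\pi}\,e^{2\pi i\vartheta}$.
\end{itemize}
By Whitney's theorem on even functions \cite{Wh}, the smooth $\hT$-invariant functions on $Y_\varphi$ are the smooth functions of $(b,r)$, and the smooth $T$-invariant functions on $Y_0$ are the smooth functions of $(b,z)$.

\begin{lemma}\label{lem:ext}
Suppose that, near $T\cdot x$, the action extends to an effective symplectic action of a torus $\hT$ of dimension $\dim T+1$ which preserves $\Phi$, has coisotropic principal orbits, and satisfies $\hT\cdot x=T\cdot x$. Then a neighborhood of $T\cdot x$ is $\hT$-equivariantly symplectomorphic to an open subset of some $Y_\varphi$. Such an extension exists near every orbit.
\end{lemma}
\begin{proof}
Split $\hT=T\times\R/\Z$ and apply \cite[Lemma 2.10]{DP}. The kernel of the orbit form of $\hT$ has dimension $\dim\gl+1$, contains $\gl$, and meets $\gt$ only in $\gl$. It is therefore $\gl\oplus\R(-y,1)$ for some $y\in\gt'$. Let $r$ be a Hamiltonian function of $(-y,1)$.

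The stabilizer of $x$ in $\hT$ is the diagonal torus of $\C^{h+1}$. Its standard generators $(X_i,\xi_i)$ lie in this kernel and are part of a $\Z$-basis. The intersection of the stabilizer with $T$ is the kernel of $\prod s_i^{\xi_i}$. By tallness we can orient $\hT/T$ so that all $\xi_i\ge0$. The generators with $\xi_i=0$ define a corner, and the others define a label. Finally, $(T\times(S^1)^{h+1})/H$ acts on (\ref{eq:tube}) with the required properties.
\end{proof}

\section{Painted surface spaces}\label{sec:painted}

We now define the spaces which will serve as orbit spaces. Only $T$ and $\sigma^{\gt}$ are given.

\begin{definition}
A \emph{surface space} is a compact connected manifold with corners $Z$, together with a closed $\gl^*$-valued one-form $\theta$ and an orientation of $\ker\theta$. We require that $Z$ be covered by charts $(b,w)$ onto open subsets of products $D\times\C$, where $D$ is a corner, $db=\theta$, and $w$ is positively oriented. The integral surfaces of $\ker\theta$ are the \emph{leaves}.

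A \emph{painting} of $Z$ is a submanifold $\hS$, locally of the form $w=0$, with an equivalence class of labels at each of its points. We require that the label at each point induce the labels at nearby points, and that the set $S\subset\hS$ of points with nontrivial label be compact. Only the germ of $\hS$ along $S$ matters.

An \emph{isomorphism} of painted surface spaces is a diffeomorphism which preserves $\theta$, the orientation of the leaves, the germ of $\hS$, and the labels.
\end{definition}

The sheaf $\cA$ is defined on $Z$ by means of the charts. It is locally constant and fits into an exact sequence $0\to\R\to\cA\to T_\Z\to0$.

The sets $C$ of the labels glue, by the maps $r\mapsto r+a$, to a manifold with corners $\hC$. It projects to $\hS$, with half-lines as fibers.

\begin{definition}
A \emph{collar} of $Z$ consists of a smooth Riemannian metric along the leaves and a function $R$ on a neighborhood in $\hC$ of the locus $r=\varphi(b)$. We require that locally $R=u\prod\ell_i^{\xi_i}$, with $u$ smooth and positive.
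\end{definition}

Such functions $R$ can be patched by taking weighted geometric means. Hence collars exist, and they form a convex set in terms of the metric and $\log R$. Note that $\partial R/\partial r>0$ when $r-\varphi(b)$ is small and positive.

Fix a collar. Near a point of $S$, let $w$ be a geodesic normal coordinate on the leaves, centered on $\hS$. It is unique up to a factor $e^{2\pi ig(b)}$. Choose a representative $\varphi$ of the label, and map a neighborhood of the corresponding orbit of $Y_\varphi$ to $Z$ by
\begin{equation}\label{eq:pi}
\pi=(b,w),\qquad w=\sqrt{R(b,r)}\;e^{2\pi i\vartheta}.
\end{equation}
Over a chart disjoint from $S$, take $Y_D\times\C$ with $\pi=(b,w)$ and $w=z$. We call these maps the \emph{models over $Z$}, and (\ref{eq:model}) the \emph{model form}. By (M1), $\pi$ is smooth and identifies the orbit space of the model with an open subset of $Z$.

\begin{lemma}\label{lem:models}
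Any two models are locally related by an equivariant diffeomorphism which commutes with $\pi$. Near a point of $S$ it can be chosen symplectic.
\end{lemma}
\begin{proof}
At points of $S$, use (M2), (M3) and the local nature of $Y_\varphi$. At a point with $r>\varphi(b)$, the model is locally the product of $Y_D$ with a plane with coordinates $(r,\vartheta)$, and $(b,r,\vartheta)\mapsto(b,w)$ is a local diffeomorphism. At a point of $\hS\setminus S$ we may take $\varphi=0$. Then $w$ is $z$ times a smooth positive function, so $(b,z)\mapsto(b,w)$ is a local diffeomorphism. Finally, a change of chart away from $S$ lifts to $Y_D\times\C$.
\end{proof}

\section{$T$-spaces over a painted surface space}\label{sec:over}

In this section the two-form is allowed to be degenerate. The classification over a fixed painted surface space $Z$ is then purely cohomological.

\begin{definition}
Fix a collar. A \emph{$T$-space} over an open set $W\subset Z$ is a $T$-manifold $M$ with a map $\pi:M\to W$ which is locally in $W$ isomorphic to the models, together with a closed invariant two-form $\sigma$ such that
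\[
\sigma(X_M,Y_M)=\sigma^{\gt}(X,Y)\quad(X,Y\in\gt),\qquad -i_{X_M}\sigma=\pi^*\theta(X)\quad(X\in\gl).
\]
An \emph{isomorphism} $(M,\sigma)\to(\widetilde M,\widetilde\sigma)$ is a pair $(\Psi,\lambda)$, where $\Psi$ is an equivariant diffeomorphism over $W$ and $\lambda$ is a basic one-form with $\Psi^*\widetilde\sigma=\sigma+d\lambda$.
\end{definition}

We use two standard facts. First, an equivariant diffeomorphism which preserves every orbit has the form $x\mapsto\tau(x)\cdot x$, with $\tau$ a smooth invariant $T$-valued function \cite[Theorem 3.1]{HS}. In particular, the smooth invariant functions on a $T$-space form a sheaf $\cC$ on $Z$ which does not depend on the $T$-space. It is a fine sheaf. Second, a closed basic form of positive degree is, near each orbit, the differential of a basic form. This follows by contracting the slice radially.

Let $\cH^k(Z)$ be the hypercohomology of the two-term complex $\cA\to\gt'$, placed in degrees $0$ and $1$, where the map takes the $\gt'$-component of the slope. There is an exact sequence
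\[
\cdots\to H^{k-1}(Z;\gt')\to\cH^k(Z)\to H^k(Z;\cA)\to H^k(Z;\gt')\to\cdots .
\]
For isotropic orbits, $\cH^k(Z)=H^k(Z;\cA)$.

\begin{lemma}\label{lem:band}
Every $T$-space is locally isomorphic to a model with the model form. The automorphisms of a $T$-space form a sheaf $\cG$ of abelian groups, independent of the $T$-space, and there is an exact sequence
\begin{equation}\label{eq:band}
0\to\cA\to\gt'\oplus(\cC\otimes\gl)\oplus\cC\to\cG\to0,\qquad
(Y',Y_\gl,f)\mapsto\big(\exp(Y'+Y_\gl),\,df-\theta(Y_\gl)\big).
\end{equation}
In particular, $H^k(Z;\cG)=\cH^{k+1}(Z)$ for $k\ge1$.
\end{lemma}
\begin{proof}
Let $Y$ be a smooth invariant $\gt$-valued function, and put $\Psi_Y(x)=\exp Y(x)\cdot x$. Then
\[
i_{X_M}(\Psi_Y^*\sigma-\sigma)=\sigma^{\gt}(X,dY).
\]
Thus $\Psi_Y^*\sigma-\sigma$ is basic exactly when $Y'$ is locally constant. In that case it equals $\langle\theta\wedge dY_\gl\rangle=-d(\theta(Y_\gl))$.

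Let $\sigma_0$ be the model form. The one-form $i_{X_M}(\sigma-\sigma_0)$ is closed and basic, and it vanishes for $X\in\gl$. Since $\sigma^{\gt}$ is nondegenerate on $\gt'$, it locally equals $\sigma^{\gt}(X,dY)$ for an invariant $\gt'$-valued function $Y$. Then $\sigma-\Psi_Y^*\sigma_0$ is closed and basic, hence locally the differential of a basic form. This proves the first statement.

An automorphism is locally a pair $(\Psi_Y,\lambda)$ in which $Y'$ is constant and $\lambda+\theta(Y_\gl)$ is closed, hence equal to some $df$. Composition adds the $Y$ and the $\lambda$. The pair is the identity exactly when $Y$ is a constant in $T_\Z$ and $df=\theta(Y_\gl)$. This gives (\ref{eq:band}). The last statement follows because $\cC$ is fine.
\end{proof}

\begin{proposition}\label{prop:torsor}
There is a class $o(Z)\in\cH^3(Z)$ which vanishes if and only if a $T$-space over $Z$ exists. In that case the set $K(Z)$ of isomorphism classes of $T$-spaces over $Z$ is an affine space under $\cH^2(Z)$. The class $o(Z)$ does not depend on the collar, and the sets $K(Z)$ for different collars are canonically identified.
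\end{proposition}
\begin{proof}
Suppose we are given local $T$-spaces $(M_\alpha,\sigma_\alpha)$ and isomorphisms $(\Psi_{\alpha\beta},\lambda_{\alpha\beta})$ which satisfy the cocycle condition. The manifolds glue. By a partition of unity, the cocycle $\lambda_{\alpha\beta}$ is the coboundary of basic one-forms, and correcting the $\sigma_\alpha$ by their differentials gives a global form.

By Lemmas \ref{lem:models} and \ref{lem:band}, the $T$-spaces therefore form a gerbe with abelian band $\cG$; see \cite[Chapter 5]{Br}. Its class $o(Z)\in H^2(Z;\cG)$ is represented by the compositions, on triple overlaps, of arbitrarily chosen isomorphisms between local models. It vanishes exactly when there is a global object. Twisting the gluing maps by one-cocycles then defines a free and transitive action of $H^1(Z;\cG)$ on $K(Z)$.

Now let the collar depend smoothly on $s\in\R^j$. Replace $Z$ and the models by their products with $\R^j$, and define $\pi$ at the parameter $s$ by the corresponding collar. The two lemmas hold with the same proofs. Restriction to $Z\times\{s\}$ is an isomorphism on $\cH^*$. It carries the obstruction to the obstruction, and hence gives a bijection $K(Z\times\R^j)\to K(Z\times\{s\})$. Since collars form a convex set, the case $j=1$ identifies the sets belonging to two collars. The case $j=2$ shows that these identifications are transitive and independent of the path.
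\end{proof}

Consequently an isomorphism of painted surface spaces induces a bijection between their sets $K$.

We call the form of a $T$-space \emph{normal} if, near each point of $S$, it is the model form for some identification with a model over $Z$.

\begin{lemma}\label{lem:normal}
For every $T$-space $(M,\sigma)$ over $Z$ there is a basic one-form $\lambda$ such that $\sigma+d\lambda$ is normal.
\end{lemma}
\begin{proof}
Cover $S$ by open sets on which there are basic forms $\lambda_\alpha$ with $\sigma_\alpha=\sigma+d\lambda_\alpha$ normal. By Lemma \ref{lem:models} and (\ref{eq:band}), near each point of $S$ we have $\lambda_\beta-\lambda_\alpha=df_\beta-\theta(Y_\beta)$, with $Y_\beta$ an invariant $\gl$-valued function.

Near $S$, take a subordinate partition of unity $\chi_\beta$ which locally depends only on $b$, and put $\lambda=\sum\chi_\beta\lambda_\beta$. Then
\[
\sigma+d\lambda=\sigma_\alpha-d(\theta(Y))=\Psi_Y^*\sigma_\alpha,\qquad
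Y=\sum\Big(\chi_\beta Y_\beta+f_\beta\frac{\partial\chi_\beta}{\partial b}\Big),
\]
which is normal. Extend $\lambda$ to $M$ by an invariant cut-off function.
\end{proof}

For isotropic orbits the obstruction has a simple formula. Cover $\hS$ by $\hS_0=\hS\setminus S$ and by small open sets $\hS_\alpha$. Choose representatives $\varphi_\alpha$ of the labels, with $\varphi_0=0$. The differences $a_{\alpha\beta}=\varphi_\beta-\varphi_\alpha$ define a class $\partial\varphi\in H^1(\hS,\hS\setminus S;\cA)$.

\begin{proposition}\label{prop:gysin}
If $\sigma^{\gt}=0$, then $o(Z)$ is, up to sign, the image of $\partial\varphi$ under
\[
H^1(\hS,\hS\setminus S;\cA)\ \cong\ H^3(Z,Z\setminus S;\cA)\ \to\ H^3(Z;\cA),
\]
where the first map is the Thom isomorphism.
\end{proposition}
\begin{proof}
Over $Z\setminus S$ there is a $T$-space $M^0$, obtained from $T\times(Z\setminus S)$ with the form $\langle\theta\wedge dt\rangle$ by collapsing over the faces. It refines $o(Z)$ to a class in $H^2(Z,Z\setminus S;\cG)=H^3(Z,Z\setminus S;\cA)$. By excision we compute this class in a tubular neighborhood $U$ of $\hS$.

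Let $U_\alpha$ be the part of $U$ over $\hS_\alpha$, and let $M_\alpha$ be the model over it, with $M_0=M^0$. Over $U_\alpha\setminus\hS$, the coordinate $t$ and the one-form $r\,d\vartheta$ give an isomorphism $j_\alpha:M_\alpha\to M^0$. We take $j_0$ to be the identity. If $\psi_{\alpha\beta}:M_\beta\to M_\alpha$ is an isomorphism over $U_\alpha\cap U_\beta$, then $j_\alpha\psi_{\alpha\beta}j_\beta^{-1}$ is a section of $\cG$ off $\hS$. These sections, modulo those which extend over $\hS$, form a one-cocycle which represents the relative class.

Use (M2) and (M3) to construct $\psi_{\alpha\beta}$ locally. If $X$ is the slope of $a=a_{\alpha\beta}$, the resulting section is $(\exp\vartheta X,\,a\,d\vartheta)^{\pm1}$, up to a section which extends over $\hS$. In (\ref{eq:band}), the pair $(\exp\vartheta X,\,a\,d\vartheta)$ is the image of the multivalued section $(\vartheta X,a\vartheta)$, whose monodromy around $\hS$ is $a\in\cA$. The local cohomology of $\cA$ along $\hS$ is concentrated in degree two, and this monodromy identifies it with $\cA$. That identification is the inverse of the Thom isomorphism. Hence the relative class corresponds to $\pm(a_{\alpha\beta})$.
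\end{proof}

\section{Positive classes}\label{sec:pos}

We determine which elements of $K(Z)$ are represented by symplectic forms, and show that such a representative is unique.

Let $(M,\sigma)$ be a $T$-space over $Z$, of dimension $2n$. Let $x$ be a point with trivial stabilizer. The $\sigma$-orthogonal space of $T_x(T\cdot x)$, divided by the directions of $\gl$, projects isomorphically onto the tangent plane of the leaf. So $\sigma$ induces a two-form $\eta$ on that plane, the \emph{reduced form}. Consider a basis adapted to the filtration
\[
\gl\cdot x\subset T_x(T\cdot x)\subset\ker\theta_x\subset T_xM.
\]
In this basis, $\sigma^n$ equals $\eta$ times a nonzero factor which depends only on $\sigma^{\gt}$ and $\theta$.

A model form $\sigma_0$ has positive reduced form $\eta_0$, so the model forms orient $M$ consistently. We call $\sigma$ \emph{positive} if $\sigma^n>0$. In a model, $\sigma^n=f\sigma_0^n$ for a smooth invariant function $f$, and $\eta=f\eta_0$. Hence $\eta$ extends to a smooth leafwise two-form on $Z\setminus S$, and over $Z\setminus S$ the form $\sigma$ is positive exactly where $\eta>0$.

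If $\beta$ is a basic two-form, then the reduced form of $\sigma+\beta$ is $\eta$ plus the restriction of $\beta$ to the leaves. Since the points with trivial stabilizer are dense, it follows that on all of $M$
\begin{equation}\label{eq:affine}
(\sigma+\beta)^n\ \text{ is an affine function of }\beta .
\end{equation}

\begin{proposition}\label{prop:moser}
Let $(M_0,\sigma_0)$ and $(M_1,\sigma_1)$ represent the same element of $K(Z)$, possibly for different collars, and let $\sigma_0$ be positive. Then $\sigma_1+d\lambda$ is positive for some basic $\lambda$. If $\sigma_1$ is positive too, then $(M_0,\sigma_0)$ and $(M_1,\sigma_1)$ are equivariantly symplectomorphic.
\end{proposition}
\begin{proof}
There is a $T$-space $(\mathbf M,\boldsymbol\sigma)$ over $Z\times\R$ whose restrictions to $s=0$ and $s=1$ are isomorphic to the given ones. Choose an invariant vector field $v$ on $\mathbf M$ with $ds(v)=1$ and $\boldsymbol\sigma(v,X_{\mathbf M})=0$ for all $X\in\gt$. In a model, $\partial/\partial s$ has these properties, and the local fields can be patched.

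The one-form $i_v\boldsymbol\sigma$ is basic. The flow of $v$ therefore gives an orientation preserving equivariant diffeomorphism $\Psi:M_0\to M_1$ such that $\Psi^*\sigma_1-\sigma_0$ is the differential of a basic form. This proves the first statement. If both forms are positive, then by (\ref{eq:affine}) the segment from $\sigma_0$ to $\Psi^*\sigma_1$ consists of symplectic forms. The equivariant Moser argument completes the proof.
\end{proof}

\begin{definition}
A \emph{foliation cycle} of $Z$ is a nonzero positive linear functional $m$ on the continuous leafwise two-forms, such that $m(d\mu)=0$ for every smooth one-form $\mu$ on $Z$.
\end{definition}

In a chart, $m$ is a measure which annihilates derivatives in the $w$-directions. It therefore has the form $m(\alpha)=\int d\nu(b)\int_{\{b\}\times\C}\alpha$, for a positive measure $\nu$ on $D$.

Near $S$ we have $\eta=f\,dr\wedge d\vartheta$ with $f$ bounded. The integral of $|\eta|$ over the disc $r-\varphi(b)<\varepsilon$ in a leaf is thus $O(\varepsilon)$, uniformly in $b$. In particular $m(\eta)$ is defined.

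The number $m(\eta)$ does not change if we add $d\lambda$ to $\sigma$, with $\lambda$ basic. Indeed, we may assume that $\lambda$ is supported over one chart. For $b$ in the interior of $D$, the integral of $d\lambda$ over $\{b\}\times\C$ vanishes by Stokes' theorem, because $\lambda(\partial/\partial\vartheta)$ tends to zero as $r\downarrow\varphi(b)$. It vanishes for all $b$ by continuity. For $\kappa=[M,\sigma]\in K(Z)$ we can therefore put $\langle\kappa,m\rangle=m(\eta)$.

\begin{proposition}\label{prop:pos}
An element $\kappa\in K(Z)$ has a positive representative if and only if $\langle\kappa,m\rangle>0$ for every foliation cycle $m$.
\end{proposition}
\begin{proof}
The condition is necessary, since $S$ has measure zero for $m$.

Conversely, by Lemma \ref{lem:normal} we may assume that $\sigma$ is positive over a neighborhood of $S$. Normalize the cycles by $m(A)=1$, for a fixed leafwise area form $A$. They then form a weakly compact set. Let $\chi$ be a cut-off function which equals $1$ near $S$. By the estimate above, $m((1-\chi)\eta)$ converges to $m(\eta)$, uniformly in $m$, as the support of $\chi$ shrinks to $S$. Hence $m(\eta)$ is continuous in $m$, and has a positive lower bound. We can therefore fix $\chi$, supported where $\sigma$ is positive, so that the smooth form $\beta=(1-\chi)\eta$ satisfies $m(\beta)>0$ for all $m$.

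There is a smooth one-form $\mu$ on $Z$ such that $\beta+d\mu>0$ on the leaves. Otherwise the Hahn--Banach theorem would separate the affine space of the forms $\beta+d\mu$ from the open cone of positive forms. This would produce a foliation cycle with $m(\beta)\le0$.

On $Z\setminus S$, the reduced form of $\sigma+d\pi^*\mu$ is $\chi\eta+\beta+d\mu>0$. Near $S$ we have $\beta=0$, so $d\mu>0$ on the leaves there. Consequently $(\sigma+d\pi^*\mu)^n\ge\sigma^n$ on a dense subset of a neighborhood of $\pi^{-1}(S)$, and hence on all of that neighborhood. Thus $\sigma+d\pi^*\mu$ is positive everywhere.
\end{proof}

We call $\kappa$ \emph{positive} if it satisfies these equivalent conditions. By Proposition \ref{prop:moser}, this does not depend on the collar.

\section{The orbit space}\label{sec:orbit}

We return to a compact connected symplectic manifold $(M,\sigma)$ with a tall action of complexity one. A \emph{marking} of $M$ is a painted surface space $Z$, with a collar and a map $\pi:M\to Z$, which makes $(M,\sigma)$ a $T$-space with positive form. It determines an element $\kappa\in K(Z)$. In this section we show that markings exist, and that $(Z,\kappa)$ is unique.

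\begin{proposition}\label{prop:mark}
$M$ has a marking.
\end{proposition}
\begin{proof}
Let $S\subset M/T$ be the set of exceptional orbits. By Lemma \ref{lem:ext} and (M1) it is compact, and locally $\Phi$ is injective on it. By (M4), the complement of $S$ is naturally a manifold with corners, with charts $(b,z)$ and with leaves oriented by $\sigma$.

\emph{Step 1: an elliptic function.} Call an invariant function $f$ \emph{elliptic} at a point $x$ of an exceptional orbit if, for some $X\in\gl$, the function $f+\Phi(X)$ is critical at $x$ and its Hessian is positive definite on the slice $V$.

In a model $Y_\varphi$, the function $r$ is elliptic at every exceptional point. Indeed, consider the sum of the defining functions of the facets through that point. It is a positive multiple of $r$ plus an affine function of $b$, and on the slice it equals $\pi\sum|z_i|^2$.

Now let the $f_\alpha$ be elliptic at $x$, and let $\chi_\alpha\ge0$ be functions of $\Phi$ with sum $1$. Write $f_\alpha=u_\alpha+(\text{an affine function of }\Phi)$, where $u_\alpha$ vanishes to second order at $x$ and has positive definite Hessian on $V$. Then
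\[
\sum\chi_\alpha f_\alpha=\sum\chi_\alpha u_\alpha+g(\Phi)
\]
for a smooth function $g$. After subtracting the linearization of $g$, the Hessian on $V$ is $\sum\chi_\alpha(x)\operatorname{Hess}u_\alpha$. So $\sum\chi_\alpha f_\alpha$ is elliptic at $x$.

Since $\Phi$ is locally injective on $S$, there are partitions of unity near $S$ which are locally functions of $\Phi$. We obtain an invariant function $f$, defined near the exceptional orbits, which is elliptic at all of them.

\emph{Step 2: the extension defined by $f$.} In the tube (\ref{eq:tube}) around an exceptional orbit, $f$ is an $H$-invariant function $f(\lambda,v)$. Since $H$ fixes no nonzero vector, $f(\lambda,\cdot)$ is critical at $v=0$ for every $\lambda$.

Put $d=\dim(\gl/\gh)$, and consider the auxiliary symplectic manifold $(\R/\Z)^d\times\R^d\times V$, with $\lambda$ as the coordinate on $\R^d$. The components of $(\lambda,\Phi_V,f)$ Poisson commute on it. The span of the Hessians of $\Phi_V$ and $f$ on $V$ contains a positive definite form. This form is not a component of $\Phi_V$, because by tallness $\Phi_V$ has a nontrivial zero. So the span has dimension $h+1$. The corresponding linear vector fields commute and preserve the positive definite form, so they can be diagonalized simultaneously. The orbit $(\R/\Z)^d\times\{0\}\times\{0\}$ is therefore nondegenerate and elliptic.

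Theorem \ref{thm:el} gives functions $I_0,\dots,I_h$, which are smooth functions of $(\lambda,\Phi_V,f)$. Their flows have period one and contractible orbits, and they fix the central orbit pointwise.

The $I_i$ are $H$-invariant, so they define $T$-invariant functions on the tube. By (\ref{eq:tube}), their Hamiltonian equations there are
\[
\dot\lambda=0,\qquad \dot v=\operatorname{Ham}_{I_i(\lambda,\cdot)}(v),\qquad \dot t=\partial I_i/\partial\lambda,
\]
just as in the auxiliary space. Since the orbits in the auxiliary space are contractible, the integral of $\partial I_i/\partial\lambda$ over one period is zero. Hence the flows on $M$ also have period one.

These flows and $T$ generate a torus $\hT$, which acts effectively near the orbit and preserves $(\Phi,f)$. The regular level sets of $(\Phi,f)$ are coisotropic, of dimension $\dim T+1$. The Hamiltonian field of $f$ is tangent to the $\hT$-orbits, but not in general to the $T$-orbits. It follows that $\dim\hT=\dim T+1$ and that the principal orbits are coisotropic. Thus Lemma \ref{lem:ext} applies.

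This extension is determined by $f$. Suppose that two tori of dimension $\dim T+1$ are each generated by $T$ and by flows of functions of $(\Phi,f)$. They commute, so together they generate a torus whose orbits lie in the level sets of $(\Phi,f)$. That torus has dimension at most $\dim T+1$, so the two tori are equal.

\emph{Step 3: the smooth structure.} By Step 2, a neighborhood of $S$ is covered by models $Y_{\varphi_\alpha}$ in which the actions of $\hT$ agree. On overlaps, the functions $r_\alpha$ differ by elements of $\cA$. The loci $r_\alpha=\varphi_\alpha(b)$ form a set $\hS$ with labels, and the functions $(b,r_\alpha)$ define a map to the associated space $\hC$.

After applying (M2), two of the models differ by a $\hT$-equivariant diffeomorphism which preserves the $\hT$-orbits. By \cite[Theorem 3.1]{HS}, the differences $\vartheta_\alpha-\vartheta_\beta$ are smooth $\R/\Z$-valued functions of $(b,r)$. They define a circle bundle over a neighborhood of the locus $r=\varphi(b)$ in $\hC$. The projection of this neighborhood to $\hS$ has intervals as fibers, so the bundle is isomorphic to a pull-back from $\hS$. Choose such an isomorphism. This amounts to rotating each model by a smooth function of $(b,r)$, after which $\vartheta_\alpha-\vartheta_\beta$ depends only on $b$.

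Choose a function $R$ as in the definition of a collar, and put $w_\alpha=\sqrt R\,e^{2\pi i\vartheta_\alpha}$. The $(b,w_\alpha)$ are charts on $M/T$ near $S$, with smooth transition maps $w_\alpha=e^{2\pi ig(b)}w_\beta$. As in the proof of Lemma \ref{lem:models}, they are compatible with the natural charts away from $S$. This makes $Z=M/T$ a painted surface space.

Finally, choose a leafwise metric for which the $w_\alpha$ are normal coordinates, for instance one equal to $|dw_\alpha|^2$ near $S$. By the Gauss lemma, such metrics form a convex set. With this collar, the quotient map is a marking.
\end{proof}

\begin{proposition}\label{prop:unique}
If two markings of $M$ give the pairs $(Z_0,\kappa_0)$ and $(Z_1,\kappa_1)$, then there is an isomorphism $Z_0\to Z_1$ which carries $\kappa_0$ to $\kappa_1$.
\end{proposition}
\begin{proof}
We first reduce to markings for which $\sigma$ is normal. Let $\pi$ be a marking, and choose $\lambda$ as in Lemma \ref{lem:normal}. By (\ref{eq:affine}), the forms $\sigma_s=\sigma+s\,d\lambda$, $0\le s\le1$, are symplectic near $\pi^{-1}(S)$. The Moser field $v_s$, defined there by $i_{v_s}\sigma_s=-\lambda$, is invariant and symplectically orthogonal to the orbits. Its flow preserves $\Phi$ and the exceptional set, and hence preserves each exceptional orbit.

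Cut $v_s$ off by an invariant function, and let $\psi$ be the time-one map. Then $\psi^*\sigma_1=\sigma$ near $\pi^{-1}(S)$. Since the contraction of the cut-off field with $\sigma_1$ is basic, $\psi^*\sigma_1-\sigma$ is the differential of a basic form on $M$. Hence $\pi\circ\psi$ is a marking with the same $Z$ and $\kappa$, and $\sigma$ is normal for it.

A marking for which $\sigma$ is normal arises from the construction of Proposition \ref{prop:mark}. Indeed, take $f=\sum\chi_\alpha(b)\,r_\alpha$ in its symplectic models. Locally $f=r_\alpha+g(b)$, so by the uniqueness in Step 2 the extension defined by $f$ is that of the models.

Let $f_0$ and $f_1$ be the functions obtained in this way from the two markings. By Step 1, the functions $f_s=(1-s)f_0+sf_1$ are elliptic. We now carry out Steps 2 and 3 with $s$ as a parameter.

In Step 2, we treat $s$ as one more component of $\lambda$ in the auxiliary space. This gives actions of $\hT$ which depend smoothly on $s$. The identifications in Lemma \ref{lem:ext} are obtained by Moser's method, so they too can be chosen smoothly in $s$. The labels are determined by the slice representations, and do not depend on $s$.

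In Step 3, the choices made at $s=0$ and $s=1$ extend over the interval. For $R$ and the metric this follows from convexity. For the isomorphism of circle bundles it follows because $\hC\to\hS$ is a homotopy equivalence.

We obtain a smooth family $\mathbf Z\to[0,1]$ of painted surface spaces with collars, joining $Z_0$ to $Z_1$. The product $M\times[0,1]$, with the pull-back of $\sigma$, is a $T$-space over $\mathbf Z$. Patch the fields $\partial/\partial s$ of the charts $(b,w,s)$. The result is a vector field on $\mathbf Z$ which annihilates $\theta$, is tangent to the faces of the fibers, and is tangent to the painting near $S$. Its flow identifies $\mathbf Z$ with $Z_0\times[0,1]$, carrying a path of collars. By the definition of the identifications in Proposition \ref{prop:torsor}, the resulting isomorphism $Z_0\to Z_1$ carries $\kappa_0$ to $\kappa_1$.
\end{proof}

\section{The classification}\label{sec:class}

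\subsection{Invariants}

\begin{definition}\label{def:list}
A \emph{list of ingredients} for the torus $T$ consists of:
\begin{itemize}
\item[1)] an antisymmetric bilinear form $\sigma^{\gt}$ on $\gt$;
\item[2)] a surface space $(Z,\theta)$;
\item[3)] a painting of $Z$ such that $o(Z)=0$ in $\cH^3(Z)$;
\item[4)] a point $\kappa$ of the affine space $K(Z)$ under $\cH^2(Z)$, such that $\langle\kappa,m\rangle>0$ for every foliation cycle $m$.
\end{itemize}
Two lists are \emph{isomorphic} if they have the same $\sigma^{\gt}$ and there is an isomorphism of the painted surface spaces which carries one class $\kappa$ to the other.
\end{definition}

By Propositions \ref{prop:mark} and \ref{prop:pos}, a compact connected symplectic manifold with a tall $T$-action of complexity one determines a list of ingredients. By Proposition \ref{prop:unique}, the list is unique up to isomorphism.

\begin{theorem}\label{thm:inv}
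Two compact connected symplectic manifolds, with effective tall symplectic $T$-actions of complexity one, are $T$-equivariantly symplectomorphic if and only if their lists of ingredients are isomorphic.
\end{theorem}
\begin{proof}
An equivariant symplectomorphism preserves $\sigma^{\gt}$ and carries markings to markings, so the lists are isomorphic by Proposition \ref{prop:unique}. Conversely, if the lists are isomorphic, then both manifolds are positive representatives of the same element of $K(Z)$. Proposition \ref{prop:moser} gives the symplectomorphism.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:ex}
Every list of ingredients is the list of a compact connected symplectic manifold with an effective tall symplectic $T$-action of complexity one.
\end{theorem}
\begin{proof}
Choose a collar. By Proposition \ref{prop:pos}, $\kappa$ is represented by a $T$-space $\pi:M\to Z$ with a positive, hence symplectic, form. The map $\pi$ is proper with connected fibers, so $M$ is compact and connected. The models show that the action is effective and tall, and that $\dim M=\dim T+\dim\gl+2$. The map $\pi$ is a marking, and it gives the original list.
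\end{proof}

\section{Discrete periods and examples}\label{sec:appl}

This section makes the ingredients more explicit when the group $P\subset\gl^*$ of periods of $\theta$ is discrete. This holds whenever $[\sigma]$ is rational. For then $\gl$ is a rational subspace, and for $X\in\gl\cap T_\Z$ the periods of $\theta(X)$ are periods of $\sigma$.

\begin{proposition}\label{prop:disc}
Let $P$ be discrete, and let $N$ be its linear span. Then $Z$ is a bundle of closed oriented surfaces $\Sigma$ over $B\cong\Delta\times(N/P)$, where $\Delta$ is a convex polytope. A class $\kappa$ is positive if and only if its area function $\rho_\kappa(b)=\int_{\Sigma_b}\eta$ is positive on $B$.
\end{proposition}
\begin{proof}
The form $\theta$ is the differential of a map $Z\to\gl^*/P$, so the leaves are closed surfaces. By lifting the coordinate vector fields of a corner to $Z$, we see that each leaf has a saturated neighborhood which is a product. The leaf space $B$ is therefore a compact connected locally convex polyhedral $\gl^*$-parallel space in the sense of \cite{DP}, and $Z\to B$ is a fiber bundle. By \cite[Theorem 10.12]{DP}, $B$ has the stated form. The foliation cycles correspond to the nonzero positive measures $\nu$ on $B$, and $\langle\kappa,m\rangle=\int\rho_\kappa\,d\nu$.
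\end{proof}

\begin{corollary}
A painted surface bundle over $B$ whose fibers are not tori is the orbit space of a tall action of complexity one if and only if $o(Z)=0$.
\end{corollary}
\begin{proof}
The Euler class of the tangent bundle of the fibers has nonzero integral over $\Sigma$. Adding to $\sigma$ the pull-back of a suitable closed two-form on $Z$ therefore increases $\rho_\kappa$ by any desired constant.
\end{proof}

\begin{remark}
An isotopy of $\hS$ along the leaves extends to $Z$, so paintings matter only up to isotopy. In genus at least two, the bundle $Z\to B$ is determined by a conjugacy class of homomorphisms from $P$ to the mapping class group of $\Sigma$, by \cite{EE}.
\end{remark}

In the following examples the orbits are isotropic.

\begin{example}
For a Hamiltonian action, $P=0$ and $Z\cong\Delta\times\Sigma$. Then $H^3(Z;\cA)=0$, and $H^2(Z;\cA)$ is the group of affine functions $a$ on $\Delta$ with integral slope $X$. Such an $a$ acts by the cocycle $(\exp\vartheta_{\alpha\beta}X,\,a\,d\vartheta_{\alpha\beta})$, where the $\vartheta_{\alpha\beta}$ are the transition functions of a circle bundle of degree one over $\Sigma$. This changes $\rho_\kappa$ by $\pm a$. So $\kappa$ is determined by the Duistermaat--Heckman function $\rho_\kappa$. The invariants are then the genus, the painting and the Duistermaat--Heckman function, as in \cite{KT2,KT3}.
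\end{example}

\begin{example}
Let $T$ be a circle and $B=\R/p\Z$. Let $S=\hS$ be a closed braid which meets one fiber in points whose labels have slopes $-X_j/\xi_j$. We have $H^3(Z;\cA)=H^1(B;\cA)\cong\Z\oplus\R/p\Z$. Proposition \ref{prop:gysin} gives $o(Z)=\pm(0,\,p\sum X_j/\xi_j)$. The existence condition is therefore $\sum X_j/\xi_j\in\Z$, as in \cite{He}.
\end{example}

\begin{example}
Let $Z=B\times\Sigma$, with empty painting. Then $o(Z)=0$, and
\[
H^2(Z;\cA)=H^0(B;\cA)\ \oplus\ \big(H^1(B;\cA)\otimes H^1(\Sigma;\Z)\big)\ \oplus\ H^2(B;\cA).
\]
The first summand gives the area function. The last summand maps onto the group of classes $c\in H^2(B;T_\Z)$ with $\langle\theta\wedge c\rangle=0$, which is the cyclic condition 5b) of \cite[Definition 9.1]{DP}. The middle summand couples the non-Hamiltonian directions to the topology of the reduced surfaces.
\end{example}

\begin{example}\label{ex:new}
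Let $T=\R^2/\Z^2$ and $B=\gt^*/\Z^2$, with coordinates $(b_1,b_2)$. Let $\Sigma=\R^2/\Z^2$, with coordinates $(x,y)$, and $Z=B\times\Sigma$. Fix integers $q\ge2$ and $e$. Let $S$ consist of the two disjoint sections
\[
(x,y)=(0,0)\qquad\text{and}\qquad(x,y)=(e\,b_2,\tfrac12),
\]
with labels $b_1/q$ and $-b_1/q$ respectively. The two slopes cancel, so the condition familiar from dimension four holds.

On the two sections, $\partial\varphi$ is the image of the real class $\pm[db_1]/q$. The Poincar\'e duals of the sections differ by $\pm e\,[db_2\wedge dy]$. By Proposition \ref{prop:gysin}, $o(Z)$ is the image of
\[
\pm\frac eq\,[db_1\wedge db_2\wedge dy]\in H^3(Z;\R).
\]
The kernel of $H^3(Z;\R)\to H^3(Z;\cA)$ consists of the classes $\langle\theta\wedge c\rangle$ with $c\in H^2(Z;T_\Z)$. These are integral, and they include $[db_1\wedge db_2\wedge dy]$. Hence $o(Z)=0$ if and only if $q$ divides $e$. Positivity can always be achieved by adding a multiple of $dx\wedge dy$. So a compact symplectic six-manifold with this painting exists exactly when $q$ divides $e$.
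\end{example}

\section{The elliptic normal form}\label{sec:app}

This appendix states the theorem used in Section \ref{sec:orbit}. It is due to Eliasson \cite{El} and to Dufour and Molino \cite{DM}; see also Miranda and Zung \cite[Theorem 2.1]{MZ}.

Let $F_1,\dots,F_n$ be Poisson commuting smooth functions on a $2n$-dimensional symplectic manifold, and let $O$ be a compact $d$-dimensional orbit of their flows. Consider the linear combinations of the $F_j$ which are critical at a point of $O$. Their Hessians induce quadratic forms on the symplectic slice at that point. The orbit is \emph{nondegenerate and elliptic} if, in suitable linear symplectic coordinates on the slice, these forms span the same space as $|z_1|^2,\dots,|z_{n-d}|^2$.

\begin{theorem}\label{thm:el}
If $O$ is nondegenerate and elliptic, then a neighborhood of $O$ is symplectomorphic to a neighborhood of $(\R/\Z)^d\times\{0\}\times\{0\}$ in $(\R/\Z)^d\times\R^d\times\C^{n-d}$, in such a way that
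\[
(F_1,\dots,F_n)=G(p,I).
\]
Here $p$ is the coordinate on $\R^d$, $I_i=\pi|z_i|^2$, and $G$ is a local diffeomorphism.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Be} Y. Benoist: Actions symplectiques de groupes compacts. \emph{Geom. Dedicata} \textbf{89} (2002) 181--245.
\bibitem{Br} J.-L. Brylinski: \emph{Loop Spaces, Characteristic Classes and Geometric Quantization}. Birkh\"auser, Boston, 1993.
\bibitem{De} T. Delzant: Hamiltoniens p\'eriodiques et images convexes de l'application moment. \emph{Bull. Soc. Math. France} \textbf{116} (1988) 315--339.
\bibitem{DM} J.-P. Dufour and P. Molino: Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es. In \emph{Symplectic Geometry, Groupoids, and Integrable Systems}, MSRI Publ. 20, Springer, 1991, 151--167.
\bibitem{Du} J.J. Duistermaat: On global action-angle coordinates. \emph{Comm. Pure Appl. Math.} \textbf{33} (1980) 687--706.
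\bibitem{DP} J.J. Duistermaat and A. Pelayo: Symplectic torus actions with coisotropic principal orbits. \emph{Ann. Inst. Fourier} \textbf{57} (2007) 2239--2327. Numbering follows the arXiv version.
\bibitem{EE} C.J. Earle and J. Eells: A fibre bundle description of Teichm\"uller theory. \emph{J. Differential Geom.} \textbf{3} (1969) 19--43.
\bibitem{El} L.H. Eliasson: Normal forms for Hamiltonian systems with Poisson commuting integrals, elliptic case. \emph{Comment. Math. Helv.} \textbf{65} (1990) 4--35.
\bibitem{HS} A. Haefliger and \'E. Salem: Actions of tori on orbifolds. \emph{Ann. Global Anal. Geom.} \textbf{9} (1991) 37--59.
\bibitem{He} R. Henigman: Classification of symplectic non-Hamiltonian circle actions on 4-manifolds. arXiv:2411.10157.
\bibitem{HK} R. Henigman and Y. Karshon: Symplectic torus actions with non-contractible orbits. arXiv:2607.21159.
\bibitem{Ka} Y. Karshon: Periodic Hamiltonian flows on four dimensional manifolds. \emph{Mem. Amer. Math. Soc.} \textbf{141} (1999), no. 672.
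\bibitem{KT1} Y. Karshon and S. Tolman: Centered complexity one Hamiltonian torus actions. \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001) 4831--4861.
\bibitem{KT2} Y. Karshon and S. Tolman: Complete invariants for Hamiltonian torus actions with two dimensional quotients. \emph{J. Symplectic Geom.} \textbf{2} (2003) 25--82.
\bibitem{KT3} Y. Karshon and S. Tolman: Classification of Hamiltonian torus actions with two-dimensional quotients. \emph{Geom. Topol.} \textbf{18} (2014) 669--716.
\bibitem{MZ} E. Miranda and N.T. Zung: Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{37} (2004) 819--839.
\bibitem{Pe} A. Pelayo: Symplectic actions of 2-tori on 4-manifolds. \emph{Mem. Amer. Math. Soc.} \textbf{204} (2010), no. 959.
\bibitem{Su} D. Sullivan: Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} \textbf{36} (1976) 225--255.
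\bibitem{Th} W.P. Thurston: Some simple examples of symplectic manifolds. \emph{Proc. Amer. Math. Soc.} \textbf{55} (1976) 467--468.
\bibitem{Wh} H. Whitney: Differentiable even functions. \emph{Duke Math. J.} \textbf{10} (1943) 159--160.
\bibitem{Zu} N.T. Zung: Symplectic topology of integrable Hamiltonian systems, II: topological classification. \emph{Compositio Math.} \textbf{138} (2003) 125--156.
\end{thebibliography}
\end{document}
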